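\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\dc}{dd^c}
\newcommand{\we}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pp}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\title[Mixed inequalities in all bidegrees]{Mixed Monge-Amp\`ere inequalities and
Hodge-Riemann relations in all bidegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U15, 32U40}

\begin{document}

\begin{abstract}
We extend Dinew's inequality for mixed Monge-Amp\`ere measures to a matrix inequality
for currents of every bidegree $(k,k)$. It follows from a stronger result: the mixed
Hodge-Riemann relations of all bidegrees hold, as inequalities between measures, for
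non-pluripolar products of arbitrary plurisubharmonic functions. An example shows that
the hypotheses of these relations cannot be dropped. We also state the results on
compact K\"ahler manifolds.
\end{abstract}

\maketitle

\section{Introduction}

If $u$ is a smooth plurisubharmonic (psh) function in $\mathbb C^n$, the coefficients of
$(\dc u)^k$ are minors of a positive semidefinite matrix. Inequalities from linear
algebra therefore apply to such forms at every point. For nonsmooth functions the
products may live on sets where the Hessians have no meaning. Dinew showed that one
basic inequality survives.

\begin{theorem}[\cite{Di}]\label{dinew}
Let $u_1,\dots,u_n$ be psh functions in the domain of the Monge-Amp\`ere operator, let
$\mu$ be a positive measure vanishing on pluripolar sets, and let
$0\le f_i\in L^1(\mu)$. If $(\dc u_i)^n\ge f_i\mu$ for all $i$, then
$\dc u_1\we\dots\we\dc u_n\ge(f_1\cdots f_n)^{1/n}\mu$.
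\end{theorem}

The case of the Lebesgue measure is in \cite{K}. The theorem was later extended to
non-pluripolar products \cite[Proposition 1.11]{BEGZ}, to Hessian measures \cite{DL} and
to Hermitian manifolds \cite{Ng}. Another proof was given in \cite{GLZ}. All these
results are scalar inequalities in top degree.

For smooth functions Theorem \ref{dinew} is a consequence of the first nontrivial case,
bidegree $(1,1)$, of Timorin's mixed Hodge-Riemann relations \cite{Ti}. This suggests
the following.

\medskip
\noindent{\bf Question.} {\it Does Theorem \ref{dinew} hold for the currents
$(\dc u_i)^k$ with $k<n$? More generally, do the mixed Hodge-Riemann relations hold, in
every bidegree, for nonsmooth psh functions?}
\medskip

At the level of intersection numbers these relations are known for K\"ahler classes
\cite{DN}, for simple strongly isomorphic polytopes \cite{Mc} and for smooth positively
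curved convex bodies \cite{BKW}. They fail for general convex bodies \cite{vH}. Our
question is local, and it cannot be settled by attaching matrices to almost every point.
For instance, the pairwise products of the five currents
$\dc|\operatorname{Re}(z_1+jz_2)|$, $1\le j\le5$, in $\mathbb C^2$ are the multiples
$|j-j'|\mu$ of a single measure $\mu$. The matrix $(|j-j'|)$ has rank five, whereas
Hermitian $2\times2$ matrices span only four dimensions.

In this note we answer both parts of the question. Products are taken in the
non-pluripolar sense. A $(k,k)$-current is called positive when its matrix of
coefficients is positive semidefinite, and $\#_t$ is the weighted geometric mean of
matrices. Details are in Section 2.

\begin{theorem}\label{mixed}
Let $u_1,\dots,u_k,w_1,\dots,w_l$ be psh functions in a domain in $\mathbb C^n$, where
$k\ge1$, $l\ge0$, $k+l\le n$, and put $W=\dc w_1\we\dots\we\dc w_l$. Let $S$ be a
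positive $(k+l,k+l)$-current, not necessarily closed, with no mass on pluripolar sets.
Let $f_i\ge0$ be locally integrable for its trace measure. If
$$(\dc u_i)^k\we W\ge f_iS,\qquad i=1,\dots,k,$$
then
\begin{equation}\label{mix1}
\dc u_1\we\dots\we\dc u_k\we W\ge(f_1\cdots f_k)^{1/k}S.
\end{equation}
The same holds with weak positivity in place of positivity throughout. Moreover, for
$0<j<k$,
\begin{equation}\label{mix2}
(\dc u_1)^{k-j}\we(\dc u_2)^j\we W\ge
\big((\dc u_1)^k\we W\big)\,\#_{j/k}\,\big((\dc u_2)^k\we W\big).
\end{equation}
\end{theorem}

We derive this from the case $q=1$ of our main result. Put
$c_{p,q}=(-1)^qi^{(p-q)^2}$, and write $T_I=T_{i_1}\we\dots\we T_{i_q}$ for a sequence
$I=(i_1,\dots,i_q)$ of length $|I|=q$.

\begin{theorem}\label{main}
Let $v_1,\dots,v_m$ be psh functions in a domain in $\mathbb C^n$ and $T_i=\dc v_i$. Let
$p\ge q\ge1$ and $r=n-p-q\ge0$. Let $\omega_0,\dots,\omega_r$ be linear combinations of
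$T_1,\dots,T_m$ with all coefficients strictly positive. Let
$$\alpha=\sum_{|I|=q}\gamma_I\we T_I,$$
where the $\gamma_I$ are locally bounded Borel $(p-q,0)$-forms, assumed quasi-continuous
if $q\ge2$. If $\alpha\we\omega_0\we\dots\we\omega_r=0$ as a current, then
\begin{equation}\label{hr}
c_{p,q}\,\alpha\we\overline\alpha\we\omega_1\we\dots\we\omega_r\ge0
\end{equation}
as a measure. If in addition some $v_i$ is locally bounded and strictly psh, then this
measure is zero only if $\alpha=0$ as a current.
\end{theorem}

Section 4 shows that, in every bidegree with $q\ge2$, neither the strict positivity of
the coefficients nor the quasi-continuity can be omitted.

\medskip
\noindent{\bf Remark.} In Cegrell's class the usual products agree with the
non-pluripolar ones off the poles \cite[Theorem 4.1]{KH}. So Theorem \ref{mixed} with
$k=n$ contains Theorem \ref{dinew}, and the example in \cite{Di} shows that the
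assumption on pluripolar sets is needed there. For $k+l<n$ the products of functions in
that class do not charge pluripolar sets (apply \cite[Lemma 4.4]{ACCH} with one smooth
factor), so for them the assumption is superfluous.

For $2\le k\le n-2$ one cannot prove \eqref{mix1} by testing against one positive form
at a time. Take $u_1=|z_1|^2+|z_2|^2$, $u_2=|z_3|^2+|z_4|^2$ and
$\xi=dz_1\we dz_2+dz_3\we dz_4$ in $\mathbb C^4$. Then $\xi\we\overline\xi$ has positive
product with both $(\dc u_i)^2$ and zero product with $\dc u_1\we\dc u_2$. We do not know
whether Theorem \ref{mixed} also holds for strong positivity.

\section{Definitions}

We use $\dc=2i\partial\overline\partial$, and psh functions are not identically
$-\infty$. For $(a,0)$-forms put $[\xi,\xi']=i^{a^2}\xi\we\overline{\xi'}$ and
$[\xi]=[\xi,\xi]$. A real $(n-a,n-a)$-current $S$ is {\it positive} if $[\xi]\we S\ge0$
for all constant $(a,0)$-forms $\xi$. It is {\it weakly positive} if this holds for
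decomposable $\xi$. At a point, the positive forms are the sums of forms $[\vartheta]$,
so their products are positive.

If the trace measure of a positive current $S$ is absolutely continuous with respect to
a measure $\mu$, then $[\xi,\xi']\we S=S_x(\xi,\xi')\mu$ for a Borel family of positive
semidefinite Hermitian forms $S_x$. We call $S_x$ the {\it density} of $S$.

For positive definite matrices and $0\le t\le1$ let
$$G\#_tH=G^{1/2}(G^{-1/2}HG^{-1/2})^tG^{1/2},\qquad \#=\#_{1/2}.$$
The definition extends to semidefinite matrices by decreasing limits. As an operation on
Hermitian forms it is independent of the basis and increasing in both arguments. It
satisfies $G\#_tG=G$ and
\begin{equation}\label{means}
(\lambda G)\#_t(\lambda'H)=\lambda^{1-t}\lambda'^{\,t}\,G\#_tH,\qquad
(G\#_sH)\#(G\#_tH)=G\#_{(s+t)/2}H,
\end{equation}
see \cite{Bh}. It is applied to positive currents through their densities. By
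homogeneity the choice of $\mu$ does not matter.

We use the following facts from \cite{BT1,BT2}. For locally bounded psh functions the
products $T_I$ are closed positive currents. They are continuous along decreasing
sequences, local in the plurifine topology, and do not charge pluripolar sets. Psh
functions are {\it quasi-continuous}, that is, continuous after removing an open set of
arbitrarily small capacity.

For arbitrary psh functions $v_i$, the {\it non-pluripolar product} equals the product
of the currents $\dc\max(v_i,-M)$ on $O_M=\{\min_iv_i>-M\}$, and it has no mass outside
$\bigcup_MO_M$. If its mass is not locally finite, our statements are to be read on each
$O_M$. Expressions with Borel forms are expanded term by term. For example,
$\alpha\we\overline\alpha=\sum\gamma_I\we\overline{\gamma_{I'}}\we(T_I\we T_{I'})$.

A K\"ahler form $\Omega$ defines pointwise norms $|\cdot|_\Omega$ and $L^2$ norms
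$\|\cdot\|_\Omega$, taken with the volume form $\Omega^n$. For an $(l,l)$-form let
$\tr_\Omega S=S\we\Omega^{n-l}/\Omega^n$. Suppose that $\xi_y$ are $(a,0)$-forms and
$S_y$ are positive $(l,l)$-forms at one point, with $y$ running through a measure space.
Then
\begin{equation}\label{cs}
\Big|\int\xi_y\we S_y\Big|_\Omega^2\le C_n\,
\tr_\Omega\Big(\int[\xi_y]\we S_y\Big)\,\tr_\Omega\Big(\int S_y\Big).
\end{equation}
Indeed, write $S_y$ as a sum of forms $[\vartheta]$. We have
$|\xi\we[\vartheta]|\le C_n|\xi\we\vartheta|\,|\vartheta|$, and $\tr[\vartheta]$ is a
constant multiple of $|\vartheta|^2$. Now apply the Cauchy-Schwarz inequality.

We need two further results.

\begin{theorem}[Yau \cite{Y}]\label{yau}
Let $(X,\beta)$ be a compact K\"ahler manifold. Every smooth positive volume form of
mass $\int_X\beta^n$ equals $\Theta^n$ for a K\"ahler form $\Theta=\beta+\dc\varphi$.
\end{theorem}

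\begin{theorem}[Timorin \cite{Ti}]\label{timorin}
Let $\Omega_0,\dots,\Omega_r$ be constant positive definite $(1,1)$-forms on
$\mathbb C^n$, where $r=n-p-q$, and let $\Pi=\Omega_1\we\dots\we\Omega_r$. If
$\alpha\ne0$ is a constant $(p,q)$-form with $\alpha\we\Omega_0\we\Pi=0$, then
$c_{p,q}\,\alpha\we\overline\alpha\we\Pi>0$.
\end{theorem}

By compactness, if $K^{-1}\Omega_0\le\Omega_l\le K\Omega_0$ for all $l$, there is
$C=C(n,K)$ such that every $(p,q)$-form satisfies
\begin{equation}\label{tim}
C^{-1}|\alpha|_{\Omega_0}^2\le
\frac{c_{p,q}\,\alpha\we\overline\alpha\we\Pi}{\Omega_0^n}
+C|\alpha\we\Omega_0\we\Pi|_{\Omega_0}^2 .
\end{equation}

\section{Proof of the main theorem}

We move the problem to a torus and regularize by convolution. The regularized product
$\alpha\we\omega_0\we\dots\we\omega_r$ then tends to zero only weakly, which is not
enough for \eqref{tim}. The idea is to add to every $\omega_l$ a small multiple of a
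carefully chosen K\"ahler form $\Theta$. For cohomological reasons this hardly changes
the integral of \eqref{hr}. In the new metric, however, the regularized product is equal
to $dA+b$ with $A$ and $b$ small in $L^2$. An error of this kind can be removed by a
$\dc$-exact correction of $\alpha$.

We begin with the correction. It follows the method of Dinh and Nguy\^en \cite{DN}, but
we need constants that do not depend on the geometry of the metric.

\begin{lemma}\label{hodge}
Let $\Omega=\Omega_0,\Omega_1,\dots,\Omega_r$ be K\"ahler forms on a compact manifold
$X$, with $K^{-1}\Omega\le\Omega_l\le K\Omega$. Put $\Pi=\Omega_1\we\dots\we\Omega_r$ and
$$L\alpha=\alpha\we\Omega\we\Pi,\qquad
Q(\alpha)=c_{p,q}\int_X\alpha\we\overline\alpha\we\Pi .$$
Let $\alpha$ be a smooth $(p,q)$-form with $L\alpha=dA+b$, where $A,b$ are smooth. Then
for every $\Lambda\ge1$ there is a $(p,q)$-form $\eta\in L^2$ such that
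\begin{gather}
C^{-1}\|\alpha-\eta\|^2\le Q(\alpha)+C\|b\|^2+C\Lambda^2\|A\|^2
+C\Lambda^{-2}\big(\|\alpha\|+\|d\alpha\|+\|\dc\alpha\|\big)^2,\label{h1}\\
\Big|\int_X\eta\we\chi\Big|\le C\Lambda^{-2}\|\alpha\|\,\|\dc\chi\|
\quad\text{for all smooth $(n-p,n-q)$-forms }\chi.\label{h2}
\end{gather}
Here the norms are those of $\Omega$, and $C$ depends only on $n$ and $K$.
\end{lemma}

\begin{proof}
Let $V_\lambda$ be the eigenspaces of the Laplacian
$\Delta_\partial=\Delta_{\overline\partial}$ of $\Omega$, and let $G$ be its Green
operator. Let $B^{s,t}$ be the $L^2$ closure of the smooth $\dc$-exact $(s,t)$-forms. By
the K\"ahler identities the orthogonal projections $P=\partial\partial^*G$ and
$P'=\overline\partial\,\overline\partial^*G$ commute, and $PP'=\dc N$, where $N$ is a
constant multiple of $\partial^*\overline\partial^*G^2$. Thus $PP'$ is the projection
onto $B^{s,t}$, and $N$ has norm at most $C/\lambda$ on $V_\lambda$.

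We claim that $L:B^{p,q}\to B^{n-q+1,n-p+1}$ is an isomorphism with $\|L^{-1}\|\le C$.
By Stokes' theorem $Q=0$ on $B^{p,q}$, so \eqref{tim} gives $\|\eta\|\le C\|L\eta\|$
there. This bound is uniform along the path $(1-t)\Omega+t\Omega_l$, $0\le t\le1$. By the
method of continuity it suffices to prove surjectivity when all $\Omega_l$ equal
$\Omega$. In that case $L$ maps $\dc V_\lambda^{p-1,q-1}$ injectively into
$\dc V_\lambda^{n-q,n-p}$. These two spaces have the same dimension. Indeed, under the
pairing given by integrating wedge products, $\dc$ on $V_\lambda^{n-q,n-p}$ is the
transpose of $\dc$ on $V_\lambda^{q-1,p-1}=\overline{V_\lambda^{p-1,q-1}}$. Hence the
range of $L$ is dense as well as closed, and the claim follows. By conjugation it also
holds with $p$ and $q$ interchanged.

Split $f=L\alpha$ as $f'+f''$, where $f'$ collects the components with
$\lambda\le\Lambda^2$. Then
$$\|f'\|\le C\Lambda\|A\|+\|b\|.$$
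Since $(1-P)f''=\partial^*G\partial f''$, and similarly for $P'$, we also have
$$\|f''-PP'f''\|\le C\Lambda^{-1}\|df\|\le C\Lambda^{-1}\|d\alpha\|.$$
Put $g=Nf''$, so that $\|g\|\le C\Lambda^{-2}\|\alpha\|$. Define $\eta\in B^{p,q}$ by
$L\eta=PP'f''=\dc g$. We obtain
\begin{equation}\label{h3}
\|L(\alpha-\eta)\|\le\|b\|+C\Lambda\|A\|+C\Lambda^{-1}\|d\alpha\|.
\end{equation}

Given $\chi$, take $\eta'\in B^{q,p}$ with $L\eta'=\dc\chi$ and
$\|\eta'\|\le C\|\dc\chi\|$. With $\psi=N\eta$ and $\psi'=N\eta'$ we have
$\eta=\dc\psi$, $\eta'=\dc\psi'$ and
$$\int\eta\we\chi=\int\psi\we L\eta'=\int L\eta\we\psi'=\int g\we\eta'.$$
These integrations by parts are justified by truncating the eigenfunction expansions of
$\psi$ and $\psi'$. This proves \eqref{h2}.

Finally $Q(\eta)=0$, so \eqref{h2} with $\chi=\overline\alpha\we\Pi$ gives
$$Q(\alpha-\eta)\le Q(\alpha)+C\Lambda^{-2}\|\alpha\|\,\|\dc\alpha\|.$$
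Integrating \eqref{tim} for $\alpha-\eta$ and using \eqref{h3}, we get \eqref{h1}.
\end{proof}

We now consider {\it bounded} potentials on a complex torus $X$. Let $\beta$ be a
constant K\"ahler form with $\int_X\beta^n=1$, and write $\beta_\psi=\beta+\dc\psi$. Fix
$C_0\ge1$, and let $\Pp$ be the set of $\beta$-psh functions with $|\psi|\le C_0$. This
set is convex and invariant under the translations $\tau_h$. The set function
$E\mapsto\sup_{\psi\in\Pp}\int_E\beta_\psi^n$ is locally comparable with the
Bedford-Taylor capacity \cite{K}.

Assume that $T_i=\beta_{\varphi_i}$ with $\varphi_i\in\Pp$, and that $\omega_l$ and
$\alpha$ are as in Theorem \ref{main}, on all of $X$. Let $\rho_s$ be a standard radial
mollifier supported in $|h|\le s$. For a function or a $(1,1)$-current, the superscript
$\ep$ denotes convolution with $\rho_\ep$. We write $T_I^\ep$ for the {\it product of the
regularized factors}. The symbol $\Ee$ denotes the average over $h$ with density
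$\rho_s$. Put
$$\theta=\frac{\beta+T_1+\dots+T_m}{m+1},\qquad
\theta_h=\frac{\theta^\ep+\tau_h\theta^\ep}2 .$$
These have potentials in $\Pp$, and each of $\beta$, $T_i^\ep$, $\tau_hT_i^\ep$ is at
most $2(m+1)\theta_h$. From now on $C$ depends only on $X$, $\beta$, $C_0$, $m$, the
coefficients of the $\omega_l$ and a bound for the $\gamma_I$. Any other dependence is
shown by subscripts.

The next lemma provides $\Theta$. It is an approximate solution of an equation of the
type studied by Fang and Ma \cite{FM}. We obtain it by combining Hahn-Banach duality with
Yau's theorem, a strategy that comes from \cite{La,Ch,Po}. See \cite{FLZZ} for a recent
use of such duality for Hessian type equations.

\begin{lemma}\label{dom}
For all $s,\ep\in(0,1)$ there is a K\"ahler form $\Theta$ cohomologous to $\beta$ with
the following properties.
\begin{enumerate}
\item[(a)] $\Ee\tr_\Theta\theta_h^l\le C$ for $0\le l\le n$. In particular
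$\theta^\ep\le C\Theta$ and $\beta\le C\Theta$.
\item[(b)] For each $M\ge1$ there is $\psi\in\Pp$ such that
$$\int_Xf\,P\we\Theta^l\le M^l\int_Xf\,P\we\beta_\psi^l+C(M^{-1}+s)\sup f$$
whenever $f\ge0$ is bounded and Borel, and $P$ is a product of $n-l$ currents with
potentials in $\Pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find $\Theta$ such that
\begin{equation}\label{approx}
\Ee\Big(\frac{\Theta+\theta_h}2\Big)^n\le(1+s)\Theta^n .
\end{equation}
For $x\in X$ and a positive definite $(1,1)$-form $A$ let
$F_x(A)=2^{-n}\Ee(A+\theta_h(x))^n/A^n$. This function is convex in $A$. Indeed, on a
segment the forms $A$ can be diagonalized simultaneously. Then $F_x$ is a nonnegative
combination of the convex functions $\prod_{i\in I}A_{ii}^{-1}$,
$I\subset\{1,\dots,n\}$.

Consider the continuous functions that are strictly greater than
$x\mapsto F_x(\Theta(x))$ for some K\"ahler form $\Theta$ in the class of $\beta$. They
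form an open convex set, stable under adding nonnegative functions. If \eqref{approx} has
no solution, this set does not contain the constant $1+s$. The Hahn-Banach theorem then
gives a probability measure $\nu$ with
$$\int_XF_x(\Theta(x))\,d\nu(x)\ge1+s\quad\text{for all such }\Theta.$$

Fix $t\in(0,1)$. The form $\theta^\ep$ is smooth and positive definite, so for small $y$
we have $\theta_h(x)\le(1+t)\theta_h(x+y)$ for all $x$ and $h$. Hence
$F_x\le(1+t)^nF_{x+y}$. Apply the inequality above to $\Theta(\cdot+y)$ and average over
$y$ with a mollifier. This gives a smooth probability measure $\nu'$ with
$\int F_x(\Theta)\,d\nu'\ge(1+s)(1+t)^{-n}$ for all $\Theta$. By Theorem \ref{yau} we can
choose $\Theta$ with $\Theta^n=(1-t)\nu'+t\beta^n$. Then
$$1=\int_XF_x(\Theta)\,\Theta^n\ge(1-t)(1+s)(1+t)^{-n},$$
which is false for small $t$. So \eqref{approx} has a solution. Expanding its left side
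gives (a).

To prove (b), write $\Theta=\beta_\varphi$ with $\sup\varphi=0$. Put
$$\varphi_M=\max(\varphi,-M),\qquad J_l=\int_X(-\varphi_M)\,\Theta^l\we\beta^{n-l}.$$
Green's formula gives $J_0\le C$. Moreover
$$e_l:=J_{l+1}-J_l=\int_{\{\varphi>-M\}}d\varphi\we d^c\varphi\we\Theta^l\we
\beta^{n-l-1}$$
satisfies $0\le e_l\le Ce_{n-1}$, because $\beta\le C\Theta$. If $\psi\in\Pp$ and $R$ is
a product of $n-1$ positive currents in the class of $\beta$ with bounded potentials, then
$$\Big|\int_X\varphi_M\,\dc\psi\we R\Big|
=\Big|\int_X\psi\,(\beta_{\varphi_M}-\beta)\we R\Big|\le2C_0 .$$
Replacing the factors of $P$ by $\beta$ one at a time, we therefore get
\begin{equation}\label{replace}
\int_X(-\varphi_M)\,P\we\Theta^l\le J_l+C .
\end{equation}

The difference of the two sides of \eqref{approx} is a positive measure of mass $s$.
Multiplying by $-\varphi_M\in[0,M]$ and using \eqref{replace}, we find
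$$J_n\le2^{-n}\sum_{l=0}^n\binom nlJ_l+C+sM\le J_n-(1-2^{-n})e_{n-1}+C+sM .$$
Thus $e_{n-1}\le C(1+sM)$, and hence $J_l\le C(1+sM)$ for all $l$. By \eqref{replace},
the mass of $P\we\Theta^l$ on $\{\varphi\le-M\}$ is at most $C(M^{-1}+s)$. On the open
set $\{\varphi>-M\}$ we have $\Theta\le M\beta_\psi$ with $\psi=\varphi_M/M\in\Pp$. This
proves (b).
\end{proof}

\begin{proposition}\label{key}
Assume that $\alpha\we\omega_0\we\dots\we\omega_r=0$ on $X$, and let $0<\sigma<1$. There
are smooth $(p-q,0)$-forms $\gamma_I'$ with
$$|\gamma_I'|_\beta\le C,\qquad\int_X|\gamma_I'-\gamma_I|_\beta^2\,\theta^n\le\sigma^2,$$
such that $\alpha^\ep=\sum\gamma_I'\we T_I^\ep$ has the following property. Along a
sequence $\ep\to0$ there are K\"ahler forms $\Theta$ cohomologous to $\beta$, with
$\theta^\ep\le C\Theta$, and smooth forms $A,b$ such that
$$\alpha^\ep\we\omega_0^\ep\we\dots\we\omega_r^\ep=dA+b,\qquad
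\|A\|_\Theta\to0,\qquad\limsup\|b\|_\Theta\le C\sigma .$$
\end{proposition}

\begin{proof}
Let $M=\sigma^{-2}$. Choose smooth forms $\gamma_I'$, bounded by $C$, such that
$g=\sum|\gamma_I'-\gamma_I|_\beta^2$ satisfies
\begin{equation}\label{lusin}
\int_Xg\,\theta^{n-q+1}\we\beta_\psi^{q-1}\le\sigma^2M^{1-q}
\quad\text{for all }\psi\in\Pp .
\end{equation}
For $q=1$ only the measure $\theta^n$ occurs, and we use Lusin's theorem. For $q\ge2$ all
these measures are bounded by a fixed multiple of the capacity, and we use
quasi-continuity. In both cases we then apply Tietze's theorem and approximate uniformly
by smooth forms. The choice $\beta_\psi=\theta$ gives $\int g\,\theta^n\le\sigma^2$.

Put $a=p-q$ and $j=q+r+1$, so that $j\le n$ and $a+j=n-q+1$. Expanding the products, we
write
$$0=\alpha\we\omega_0\we\dots\we\omega_r=\sum_{|J|=j}\zeta_J\we T_J,\qquad
R:=\alpha^\ep\we\omega_0^\ep\we\dots\we\omega_r^\ep=\sum_{|J|=j}\zeta_J'\we T_J^\ep .$$
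Here the $\zeta'_J$ are smooth $(a,0)$-forms, and $\xi_J=\zeta_J'-\zeta_J$ satisfies
$|\xi_J|_\beta^2\le Cg$.

We have $T_J^\ep\to T_J$ weakly as $\ep\to0$. So for each $s$ we can choose $\ep\le s$
such that, everywhere on $X$,
\begin{equation}\label{choice}
\big|\Ee\,\tau_h(T_J^\ep-T_J)\big|_\beta+
\big|\Ee\,\tau_h\big(\zeta_J'\we(T_J^\ep-T_J)\big)\big|_\beta\le s .
\end{equation}
Take $\Theta$ from Lemma \ref{dom} for these $s,\ep$, and let $s\to0$. Note that
$|\cdot|_\Theta\le C|\cdot|_\beta$. We split $R=R_1+R_2+R_3$, where
$$R_1=\sum_J\zeta_J'\we\Ee(T_J^\ep-\tau_hT_J^\ep),\qquad
R_2=\sum_J\Ee\big((\zeta_J'-\tau_h\zeta_J')\we\tau_hT_J^\ep\big),\qquad
R_3=\Ee\,\tau_hR .$$

{\it The term $R_1$.} Changing one factor at a time, we see that
$\Ee(T_J^\ep-\tau_hT_J^\ep)$ is a sum of $j$ forms $dA'$ with
$$A'=\Ee(d^cw_h\we S_h),\qquad w_h=\varphi_i^\ep-\tau_h\varphi_i^\ep .$$
Here $S_h$ is a product of $j-1$ closed semipositive forms, each at most $C\theta_h$.
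Apply \eqref{cs} to $\xi=\partial w_h$ and use Lemma \ref{dom}(a). Then integrate by
parts, using $\pm\dc w_h\le C\theta_h$. This gives
$$\|A'\|_\Theta^2\le C\,\Ee\int_Xdw_h\we d^cw_h\we\theta_h^{j-1}\we\Theta^{n-j}
\le C\,\Ee\int_X|w_h|\,\theta_h^j\we\Theta^{n-j}.$$
Let
$$\kappa(s)=\sup\Big\{\int_X|\varphi_i-\tau_h\varphi_i|\,\beta_\psi^n:\
1\le i\le m,\ |h|\le s,\ \psi\in\Pp\Big\}.$$
The $\varphi_i$ are bounded and quasi-continuous, and $\Pp$ is translation invariant, so
$\kappa(s)\to0$. The function $w_h$ is an average of translates of
$\varphi_i-\tau_h\varphi_i$, so also $\int|w_h|\beta_\psi^n\le\kappa(s)$ for
$\psi\in\Pp$. Since $\theta_h^j\we\beta_\psi^{n-j}\le(\theta_h+\beta_\psi)^n$ and $\Pp$
is convex, Lemma \ref{dom}(b) yields
$$\|A'\|_\Theta^2\le C\big(M_1^n\kappa(s)+M_1^{-1}+s\big)
\quad\text{for every }M_1\ge1 .$$
Hence $\|A'\|_\Theta\to0$. Now
$(-1)^a\zeta_J'\we dA'=d(\zeta_J'\we A')-d\zeta_J'\we A'$, and the $\zeta_J'$ do not
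depend on $s$. Therefore $R_1=dA+b_1$ with $\|A\|_\Theta+\|b_1\|_\Theta\to0$.

{\it The term $R_2$.} We have $|\zeta_J'-\tau_h\zeta_J'|_\Theta\le C_\sigma s$. So
$|R_2|_\Theta\le C_\sigma s\,\Ee\tr_\Theta\theta_h^j\le C_\sigma s$.

{\it The term $R_3$.} By \eqref{choice} and the identity $\sum\zeta_J\we T_J=0$,
$$\Big|R_3-\sum_J\Ee\,\tau_h(\xi_J\we T_J)\Big|_\Theta\le Cs .$$
By \eqref{choice} and Lemma \ref{dom}(a), $\tr_\Theta\Ee\,\tau_hT_J\le C$. At a given
point, the convolution $\Ee\,\tau_h(\xi_J\we T_J)$ is an integral against the trace
measure of $T_J$, so \eqref{cs} applies to it. We also have
$[\xi_J]\we T_J\le Cg\,\theta^{n-q+1}$. Hence
$$\|\Ee\,\tau_h(\xi_J\we T_J)\|_\Theta^2
\le C\,\Ee\int_X\tau_hg\;(\tau_h\theta)^{n-q+1}\we\Theta^{q-1}\le C(\sigma^2+s).$$
The last step uses Lemma \ref{dom}(b) with $M=\sigma^{-2}$, the bound \eqref{lusin} and
the translation invariance of $\Pp$.

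The proposition follows with $b=b_1+R_2+R_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first stay on the torus and show that
$$\mathcal I:=c_{p,q}\int_X\alpha\we\overline\alpha\we\omega_1\we\dots\we\omega_r\ge0 .$$
Fix $\delta,\sigma\in(0,1)$ and $\Lambda\ge1$. With the data of Proposition \ref{key}, put
$$\Omega_l=\omega_l^\ep+\delta\Theta,\qquad\Omega=\Omega_0 .$$
All coefficients of the $\omega_l$ are positive, so
$C^{-1}\Omega\le\Omega_l\le C\Omega$ and $T_i^\ep\le C\Omega$. Moreover
$\delta\Theta\le\Omega\le C\Theta$. Thus the norms of $\Omega$ and $\Theta$ are
comparable up to a constant $C_\delta$, and $\beta\le C_\delta\Omega$. Since the
$T_I^\ep$ are closed,
$$\|\alpha^\ep\|_\Omega+\|d\alpha^\ep\|_\Omega+\|\dc\alpha^\ep\|_\Omega
\le C_{\delta,\sigma}.$$

In the notation of Lemma \ref{hodge} we have $L\alpha^\ep=dA+b+b_0$. Here $b_0$ is a sum
of terms $\gamma_I'\we S$, where $S$ is the product of $\delta\Theta$ and $q+r$
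semipositive forms bounded by $C\Omega$. In particular $\tr_\Omega S\le C$. So \eqref{cs}
gives
$$\|b_0\|_\Omega^2\le C\delta\int_X\beta^{p-q}\we\Theta\we\Omega^{n-p+q-1}\le C\delta,$$
because the last integral depends only on cohomology classes. For the same reason,
replacing the $\Omega_l$ by the $\omega_l^\ep$ in $Q(\alpha^\ep)$ changes it by at most
$C\delta$. We can then pass to the weak limit and replace $\gamma_I'$ by $\gamma_I$. This
gives
$$\limsup_{\ep\to0}Q(\alpha^\ep)\le\mathcal I+C\delta+C\sigma .$$
By \eqref{h1},
\begin{equation}\label{final}
0\le C^{-1}\limsup_{\ep\to0}\|\alpha^\ep-\eta\|_\Omega^2
\le\mathcal I+C\delta+C_\delta\sigma+C_{\delta,\sigma}\Lambda^{-2}.
\end{equation}
Letting $\Lambda\to\infty$, then $\sigma\to0$, and then $\delta\to0$, we obtain
$\mathcal I\ge0$.

Suppose that some $T_i$ dominates a positive multiple of $\beta$ near the support of a
smooth $(n-p,n-q)$-form $\chi$. Then $\|\chi\|_\Omega+\|\dc\chi\|_\Omega\le C_\chi$ for
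small $\ep$, uniformly in $\delta$. By \eqref{h2},
$$\Big|\int_X\alpha^\ep\we\chi\Big|\le C_\chi\|\alpha^\ep-\eta\|_\Omega
+C_{\chi,\delta,\sigma}\Lambda^{-2}.$$
As $\ep\to0$, the left side tends to $|\int\alpha\we\chi|$ up to an error $C_\chi\sigma$.
Using \eqref{final} and taking the same limits as before, we get
\begin{equation}\label{definite}
\Big|\int_X\alpha\we\chi\Big|^2\le C_\chi\,\mathcal I .
\end{equation}

Next let the $v_i$ be locally bounded in a domain. The statement is local, so after an
affine change of coordinates we may assume that they are bounded near $\{|z|\le2\}$. For
large $K$ the function $\max(v_i,K(|z|^2-1))$ equals $v_i$ for $|z|<1/2$ and equals
$K(|z|^2-1)$ for $3/2<|z|\le2$. Embed the ball $\{|z|\le2\}$ in a torus, put
$\beta=K\dc|z|^2$, and extend
$$\varphi_i=\max\big(v_i-K(|z|^2-1),\,0\big)$$
by zero. Then $\varphi_i$ is bounded and $\beta$-psh, and $\beta_{\varphi_i}=\dc v_i$ for
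$|z|<1/2$. Multiplying everything by a constant, we arrange that $\int\beta^n=1$. Apply
the result on the torus to $f\alpha$, for all smooth $f$ supported in $\{|z|<1/2\}$. This
gives \eqref{hr} there, and \eqref{definite} gives the last assertion of the theorem.

For unbounded $v_i$, apply the bounded case to the functions $\max(v_i,-M)$ and the
coefficients $f_M\gamma_I$, where $f_M=\prod_i\min\big(1,\max(v_i+M,0)\big)$. The function
$f_M$ is bounded and quasi-continuous, and it is positive exactly on $O_M$. Hence both
conclusions hold on each $O_M$. For the second one, note that a locally bounded $v_i$ is
unchanged on a fixed ball when $M$ is large.
\end{proof}

When $q=1$ the coefficients may be arbitrary bounded Borel forms. This allows us to
perform the Lefschetz decomposition point by point, which gives a matrix inequality of
Alexandrov-Fenchel type.

\begin{proposition}\label{af}
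Let the $v_i$ be locally bounded, and let $2\le d\le n$. Let
$\omega,\omega',\omega_1,\dots,\omega_{d-2}$ be combinations of the $T_i$ with strictly
positive coefficients, and put $\Pi=\omega_1\we\dots\we\omega_{d-2}$. Let $H_0,H_1,H_2$ be
the densities of $\omega^2\we\Pi$, $\omega\we\omega'\we\Pi$, $\omega'^2\we\Pi$ with
respect to a common measure. Almost everywhere they have the same kernel, and modulo this
kernel
$$H_2\le H_1H_0^{-1}H_1 .$$
In particular $H_0\#H_2\le H_1$ almost everywhere.
\end{proposition}

\begin{proof}
Each of the three currents is bounded by a multiple of any other, so the kernels agree.
Fix a constant $(n-d,0)$-form $\xi$. Using the pseudo-inverse of $H_0$, choose a Borel
$(n-d,0)$-form $\gamma$ with $H_0(\gamma,\cdot)=H_1(\xi,\cdot)$ almost everywhere. For
$N>0$ put
$$\alpha=\mathbf 1_{\{|\gamma|\le N\}}(\xi\we\omega'-\gamma\we\omega).$$
The $(n,d)$-current $\alpha\we\omega\we\Pi$ has zero product with every constant
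$(0,n-d)$-form, so it vanishes. Theorem \ref{main}, with $q=1$ and $p=n-d+1$, gives
$$H_2(\xi,\xi)-2\operatorname{Re}H_1(\xi,\gamma)+H_0(\gamma,\gamma)\le0$$
almost everywhere on $\{|\gamma|\le N\}$, and hence almost everywhere. This means that
$$H_2(\xi,\xi)\le H_0(\gamma,\gamma)=(H_1H_0^{-1}H_1)(\xi,\xi).$$
Letting $\xi$ run through a countable dense set, we get the first inequality. In a basis
where $H_0$ is the identity it reads $H_2\le H_1^2$. The square root is operator monotone,
so $H_0\#H_2=H_2^{1/2}\le H_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
We may assume that $k\ge2$. Restricting $S$ to $O_M$ and truncating, we may assume that
all the functions are locally bounded. Add to each of them $t$ times the sum of all of
them, where $t>0$. The hypothesis is preserved. It is enough to prove the conclusions for
the new functions and let $t\to0$, since the products are polynomial in $t$ and the means
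are monotone. Proposition \ref{af} now applies to our currents.

For $\nu\in\mathbb Z_{\ge0}^k$ with $\sum\nu_i=k$, let $H_\nu$ be the density of
$(\dc u_1)^{\nu_1}\we\dots\we(\dc u_k)^{\nu_k}\we W$. We use one reference measure for
these currents and for $S$. The $H_\nu$ are mutually comparable. If $\nu$ is not a vertex
$ke_i$, it has two nonzero entries $\nu_i,\nu_{i'}$. With
$\nu^\pm=\nu\pm(e_i-e_{i'})$, Proposition \ref{af} gives
$$H_\nu\ge H_{\nu^+}\#H_{\nu^-}\quad\text{almost everywhere}.$$

Fix a point $x$ where these inequalities and the hypothesis hold. We may assume that
$S_x\ne0$ and that all $f_i(x)>0$. Put $G_\nu=\prod_if_i(x)^{\nu_i/k}S_x$, and let
$\lambda_\nu\in(0,\infty)$ be the largest number with $\lambda_\nu G_\nu\le H_\nu$. At the
vertices $\lambda_\nu\ge1$. Elsewhere $G_\nu=G_{\nu^+}\#G_{\nu^-}$, so monotonicity and
\eqref{means} give
$$\lambda_\nu^2\ge\lambda_{\nu^+}\lambda_{\nu^-}.$$
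Among the indices minimizing $\lambda_\nu$ choose one with the largest $\sum\nu_i^2$. If
it were not a vertex, both $\nu^\pm$ would be minimizers, and one of them would have a
larger sum of squares. Hence all $\lambda_\nu\ge1$, and $\nu=(1,\dots,1)$ gives
\eqref{mix1}.

For \eqref{mix2} we repeat this argument with the indices $\nu=(k-j,j)$ and
$G_\nu=H_{(k,0)}\#_{j/k}H_{(0,k)}$, at the points where these forms are nonzero. The
identity $G_\nu=G_{\nu^+}\#G_{\nu^-}$ holds by \eqref{means}.

Finally consider weak positivity. For a constant decomposable $(n-k-l,0)$-form $\xi$, the
form $[\xi]$ is a nonnegative multiple of a product of forms $\dc|\ell|^2$ with $\ell$
linear. Include these factors in $W$ and apply \eqref{mix1} to the measure $[\xi]\we S$.
\end{proof}

\section{A counterexample}

Theorem \ref{mixed} needs no comparison between the currents and no regularity of the
$f_i$. One might hope for the same freedom in Theorem \ref{main}. The following example
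rules this out in every bidegree with $q\ge2$. It is a local model of the blow-up of a
point. A similar failure for convex bodies was found by van Handel \cite{vH}.

\begin{example}
Let $p\ge q\ge2$, $r\ge0$ and $N=r+4$. On
$(\mathbb C^N\setminus\{0\})\times\mathbb C^{p+q-4}$, with coordinates $(z,w)$, put
$$v=\max_j\log|z_j|,\qquad u=\max(v,0),\qquad F=\dc v,\qquad H=\dc u,$$
$$\alpha=(H-F)^2\we\alpha_0,\qquad
\alpha_0=dw_1\we\dots\we dw_{p-2}\we d\overline w_{p-1}\we\dots\we d\overline w_{p+q-4}.$$
Let $\omega=H+F+\dc|w|^2$ and $E=\{|z_1|=\dots=|z_N|=1\}$. Then
$$\alpha\we(H+\dc|w|^2)\we\omega^r=0,\qquad(\mathbf 1_E\,\alpha)\we\omega^{r+1}=0,$$
but $c_{p,q}\,\alpha\we\overline\alpha\we\omega^r$ is a nonzero negative measure carried by
$E$.
\end{example}

To compare with Theorem \ref{main}, take as the $v_i$ the functions $u,v$ and, if
$p+q>4$, finitely many psh quadratic forms in $w$ whose sum is $|w|^2$ and whose $\dc$
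span the constant $(1,1)$-forms in $w$. The first identity then shows that $\omega_0$
cannot be allowed a zero coefficient. The second shows that Borel coefficients cannot be
allowed.

\begin{proof}
The current $H$ is supported in $\{v\ge0\}$, where $u=v$. So $(u-v)H=0$, and applying
$\dc$ gives $(H-F)\we H=0$. Also $\alpha_0\we\dc|w|^2=0$. This proves the first identity.

It is classical that $F^N=0$ on $\mathbb C^N\setminus\{0\}$, and that $H^N$ is a positive
multiple of the Haar measure on the unit torus. From $H\we F=H^2$ we get
$$(H-F)^4\we(H+F)^r=-(H-F)\we F^{N-1}=F^N-H^N=-H^N .$$
By Theorem \ref{timorin}, $c_{p-2,q-2}\,\alpha_0\we\overline{\alpha_0}$ is a positive
volume form in $w$ (it is $1$ if $p=q=2$). Since $c_{p,q}=c_{p-2,q-2}$, the last claim
follows.

For the second identity it suffices to show that a product of $r+3=N-1$ factors $H$ or $F$
has no mass on the unit torus in $\mathbb C^N$. The functions $u$ and $v$ are Lipschitz
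near the torus. By the Chern-Levine-Nirenberg inequality, such a product has mass
$O(\rho^{N+1})$ on a ball of radius $\rho$ centred there. The torus is covered by
$O(\rho^{-N})$ such balls, and we let $\rho\to0$.
\end{proof}

\section{The K\"ahler manifold case}

On a compact K\"ahler manifold the non-pluripolar products of closed positive
$(1,1)$-currents always have finite mass \cite{BEGZ}. Our results hold there with no
condition on the cohomology classes and no assumption of full mass.

\begin{theorem}
Let $T_1,\dots,T_k$, $2\le k\le n$, be closed positive $(1,1)$-currents on a compact
K\"ahler manifold of dimension $n$. Let $S$ be a positive $(k,k)$-current with no mass on
pluripolar sets. If $T_i^k\ge f_iS$ with $f_i\ge0$, then
$$T_1\we\dots\we T_k\ge(f_1\cdots f_k)^{1/k}S,\qquad
(T_1+T_2)^k\ge\big(f_1^{1/k}+f_2^{1/k}\big)^kS .$$
Theorem \ref{main} also holds for closed positive $(1,1)$-currents on such a manifold.
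\end{theorem}

\begin{proof}
Apply Theorems \ref{mixed} and \ref{main} to local potentials. The second inequality
follows from the first and the binomial formula.
\end{proof}

The equality case of Theorem \ref{main} gives the injectivity in the hard Lefschetz
theorem for the currents themselves, not only for their classes.

\begin{proposition}
Let $T_1,\dots,T_m$ be closed positive $(1,1)$-currents with locally bounded potentials,
one of which dominates a K\"ahler form. Let $\alpha$ and $\omega_1,\dots,\omega_r$ be as in
Theorem \ref{main}, with continuous $\gamma_I$. If
$\alpha\we\omega_1\we\dots\we\omega_r=0$, then $\alpha=0$.
\end{proposition}

\begin{proof}
In a chart, multiply the vanishing current by the smooth forms $T_J^\ep$ and let
$\ep\to0$. By the Bedford-Taylor convergence theorem,
$\alpha\we\omega_1\we\dots\we\omega_r\we T_J=0$ for every $J$. Hence the hypothesis of
Theorem \ref{main} holds with $\omega_0=\sum T_i$, and the measure in \eqref{hr} is zero.
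So $\alpha=0$.
\end{proof}

\end{document}
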